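\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Smallest posets with cyclic automorphism group]
{A short proof of the formula for the smallest posets with cyclic automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula for the least size of a poset whose automorphism group is $\Z_n$.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group is the automorphism group of a graph, by a theorem of Frucht \cite{Fru39}. The search for the smallest such graph was taken up by Sabidussi \cite{Sab}. It was completed for cyclic groups by Meriwether and for abelian groups by Arlinghaus; see \cite{Arl} for both results.

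For posets, the existence theorem is due to Birkhoff \cite{Bir}, and smaller realizations were found by Frucht \cite{Fru50} and Babai \cite{Bab}. Let $\beta(G)$ be the least size of a poset with automorphism group $G$. Barmak \cite{Bar} bounded $\beta(G)$ for cyclic groups of prime power order, and Barmak and Barreto \cite{BB} found its value for all finite cyclic groups: $\beta(\Z_n)$ is the sum of the numbers $\beta(\Z_q)$ over the prime power factors $q$ of $n$, except that one point is saved when $3$ and $4$ are both among these factors. Here $\beta(\Z_2)=2$, $\beta(\Z_q)=3q$ for $q=3,4,5,7$, and $\beta(\Z_q)=2q$ for $q\ge 8$. Gyenizse, Hajnal and Z\'adori \cite{GHZ} obtained the formula independently. Some non-cyclic abelian groups have since been treated by Das and Mawiong \cite{DM}.

We prove the formula for all $n$ (Corollary \ref{formula}), without using any of these results. The plan is that of \cite{BB}: build examples, restrict the orbit lengths, and share the points of each orbit among the primes by means of weights. There are three simplifications.
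\begin{itemize}
\item The weights of \cite{BB} are fractional, depend on $n$, have separate rules for the lengths $6,10,12,14$, and require a long case analysis. We use the single formula $w_p(l)=\min\{l,\,2l_p-2\}$, where $l_p$ is the $p$-part of $l$. The count then comes down to the inequality $(q-2)(m-2)\ge0$.
\item The orders $3,4,5,7$ are handled in \cite{BB} by listing small posets and then extending their automorphisms, in four lemmas. We use one affine map, defined directly on the given poset.
\item The $20$-point poset for $\Z_{12}$ is replaced by one of height one, which is checked in the same way as the examples for $q\ge8$.
\end{itemize}
The details of the proof in \cite{GHZ} were not available to us. Our comparison is therefore with \cite{BB} only, and some of our steps may have counterparts in \cite{GHZ}. Numbered references to \cite{BB} are to its arXiv version, where the formula is Corollary 12.

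Section \ref{examples} contains the upper bound. Section \ref{lemmas} gives the restrictions on the orbits, and Section \ref{weights} turns them into the lower bound.

\section{Constructing the examples}\label{examples}

Posets are finite and may be empty. For a prime $p$ and an integer $l\ge1$, let $l_p$ be the largest power of $p$ dividing $l$. We write $q\parallel l$ if $q=l_p>1$ for some prime $p$.

\begin{definition}
For a prime power $q>1$, put $b(q)=1$ if $q=2$, $b(q)=3$ if $q\in\{3,4,5,7\}$, and $b(q)=2$ if $q\ge8$. Put $N(n)=\sum_{q\parallel n}b(q)q$.
\end{definition}

A family of non-empty subsets of a set $V$, called \emph{blocks}, defines a poset: its points are the elements of $V$ and the blocks, and $v<X$ when $v\in X$. The automorphisms of this poset are the permutations of $V$ that map blocks to blocks. They preserve the graph $\Gamma$ on $V$ in which two elements are adjacent when at least two blocks contain both. Let $C_m$ be the cycle on $\Z_m$ with edges $\{x,x+1\}$. Its automorphisms are the maps $x\mapsto\pm x+c$.

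The posets in the next proposition are those used in \cite{BB}, up to duality, and the graph $\Gamma$ corresponds to the double neighborhoods considered there. The poset with $3q$ points is Frucht's \cite{Fru50}.

\begin{proposition}\label{primepower}
For each prime power $q>1$ we have $\beta(\Z_q)\le b(q)q$.
\end{proposition}

\begin{proof}
For $q=2$ use a two-point antichain.

For $q=3,4,5,7$ order $\Z_q\times\{0,1,2\}$ by $(i,0)<(i,1)<(i,2)$ and $(i,0)<(i+1,2)$. An automorphism permutes the three-point chains, so it has the form $(i,k)\mapsto(\pi(i),k)$. Such a map preserves the remaining relations exactly when $\pi(i+1)=\pi(i)+1$ for all $i$, that is, when $\pi$ is a translation.

For $q\ge8$ take $V=\Z_q$, with the translates of $S=\{0,1,2,4\}$ as blocks. Since $S$ contains just one run of three consecutive residues, its $q$ translates are distinct, and $-S$ is not one of them. The differences between distinct elements of $S$ are $\pm1,\pm2$ twice each and $\pm3,\pm4$ once each. If $q\ge9$, adjacency in $\Gamma$ thus means difference $\pm1$ or $\pm2$, and the edges of $\Gamma$ lying in two triangles form $C_q$. If $q=8$, the complement of $\Gamma$ is the $8$-cycle with edges $\{x,x+3\}$. In both cases every automorphism has the form $x\mapsto\pm x+c$. The minus sign is impossible because $-S$ is not a block, so the automorphisms are the translations.
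\end{proof}

The next example borrows its orbit lengths and the sets $\{0,1,3\}$ and $\{0,1\}$ from \cite[Example 3]{BB}, but the order is different.

\begin{example}\label{twelve}
We show that $\beta(\Z_{12})\le20$. Let $V$ be the disjoint union of $\Z_6$ and $\Z_4=\{0',1',2',3'\}$. Let $g$ add $1$ in both parts, so that $g$ has order $12$. The blocks are the images under $\langle g\rangle$ of
\[
X=\{0,1,3,0',2'\}\qquad\text{and}\qquad Y=\{0,2,4,0',1'\}.
\]
There are six images of $X$ and four of $Y$, so the poset has $20$ points. Up to the action of $\langle g\rangle$ there are seven pairs in $V$, and they lie in the following numbers of blocks:
\[
\begin{array}{ccccccc}
\{0,1\}&\{0',1'\}&\{0,2\}&\{0,3\}&\{0',2'\}&\{0,0'\}&\{1,0'\}\\ \hline
1&1&3&2&3&2&3
\end{array}
\]
Hence the complement of $\Gamma$ is $C_6\sqcup C_4$, and any automorphism $h$ acts on each part as $x\mapsto\pm x+c$. No block meets $\Z_6$ in a translate of $-\{0,1,3\}$, so $h$ is a translation on $\Z_6$. After composing with a power of $g$, we may suppose that $h$ fixes $\Z_6$ pointwise. Then $h(X)=X$, so $h(0')\in\{0',2'\}$. After composing with $g^6$ if necessary, $h$ also fixes $0'$. As $Y$ is the only block containing $0,2,4,0'$, the point $1'$ is fixed too, and $h$ is the identity. Thus the automorphism group is $\langle g\rangle$.
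\end{example}

\begin{theorem}\label{upper}
For every $n\ge1$ we have $\beta(\Z_n)\le N(n)$. If $3\parallel n$ and $4\parallel n$, then $\beta(\Z_n)\le N(n)-1$.
\end{theorem}

\begin{proof}
As in \cite{Bar,BB}, stack the posets of Proposition \ref{primepower} for all $q\parallel n$, placing each one entirely below the next. The number of points below a given point determines its layer. So automorphisms preserve the layers, and the automorphism group is $\prod_{q\parallel n}\Z_q\cong\Z_n$. If $3\parallel n$ and $4\parallel n$, replace the two layers of sizes $9$ and $12$ by Example \ref{twelve}.
\end{proof}

\section{Lemmas on the orbits}\label{lemmas}

From now on $P$ is a poset with $\Aut(P)=\langle g\rangle$ of order $n$, and orbits are orbits of $\langle g\rangle$. Their lengths have least common multiple $n$. We identify each orbit of length $l$ with a copy of $\Z_l$ on which $g$ adds $1$. A point outside an orbit \emph{separates} two points of that orbit if it is comparable with exactly one of them.

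Fix a prime $p$ dividing $n$ and put $q=n_p$. Call an orbit \emph{full} (for $p$) if its length is divisible by $q$. At least one orbit is full.

\begin{remark}\label{basic}
We use three elementary facts (compare \cite[Remark 5]{BB}).
\begin{enumerate}
\item[(a)] Orbits are antichains, since $x<g^k(x)$ would give an infinite chain. So a point outside an orbit that does not separate two of its points is above both, below both, or incomparable with both.
\item[(b)] An automorphism that fixes a point fixes its whole orbit pointwise, because it is a power of $g$.
\item[(c)] A point whose orbit is not full is fixed by $g^{n/p}$. Hence it does not separate two points of another orbit that differ by a multiple of $n/p$.
\end{enumerate}
\end{remark}

The first lemma and its proof come from \cite{Bar} and \cite[Lemma 6]{BB}.

\begin{lemma}\label{two}
If $q>2$, there are at least two full orbits.
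\end{lemma}

\begin{proof}
Suppose that $A$ is the only one. By (c), nothing separates the distinct points $0$ and $n/p$ of $A$. By (a), their transposition is an automorphism. Since $|A|\ge3$, this contradicts (b).
\end{proof}

Obtaining an unwanted automorphism from a symmetry of a connection set is a standard idea for Cayley digraphs, and it is applied to posets in \cite{Bar23}. We need it in the following form.

\begin{lemma}\label{affine}
Let $q\in\{3,4,5,7\}$. Every set $S\subseteq\Z_q$ is invariant under some map $f(x)=ux+c$ with $u\ne1$ a unit of $\Z_q$. For $q=4$ we can take $c$ even, unless $S$ is a pair of consecutive residues.
\end{lemma}

\begin{proof}
Passing to the complement, assume $|S|\le q/2$. If $S$ is empty, take $-x$. If $S=\{s,t\}$, possibly with $s=t$, take $s+t-x$. This settles everything except $q=7$, $|S|=3$. In that case an affine change of variable gives $S=\{0,1,t\}$, and for $t=2,3,4,5,6$ we take $2-x$, $2x+1$, $1-x$, $4x+1$, $-x$ respectively.
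\end{proof}

The next lemma takes the place of \cite[Lemmas 7--10]{BB}.

\begin{lemma}\label{small}
Let $q\in\{3,4,5,7\}$. Suppose there are exactly two full orbits $A$ and $B$, and that $|A|=q$. Then $q=4$ and there is a third orbit of even length. If also $|B|=4$, there is a fourth orbit of even length.
\end{lemma}

\begin{proof}
By (a), after reversing the order if necessary, no point of $A$ is above the point $0$ of $B$. Let $S\subseteq A=\Z_q$ be the set of points below it. Applying powers of $g$, we see that the only relations in $A\cup B$ are
\[
x<y\iff x-y\in S\qquad(x\in A,\ y\in B),
\]
where $y$ is read modulo $q$.

Choose $f(x)=ux+c$ as in Lemma \ref{affine}. By the Chinese remainder theorem we may represent $u$ by an integer congruent to $1$ modulo $n/q$. Then $u$ is coprime to $n$. Moreover $u\equiv1\pmod{n/p}$, since either $q=p$, or $q=4$ and $u$ is odd. Define a permutation $h$ of $P$ by
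\[
h(x)=ux+c\ \text{ on }A,\qquad h(y)=uy\ \text{ on }B,\qquad h=\mathrm{id}\ \text{ elsewhere}.
\]
Since $h(x)-h(y)=f(x-y)$ in $\Z_q$, it restricts to an automorphism of $A\cup B$. But it fixes $0\in B$ and moves $1\in B$, so by (b) it is not an automorphism of $P$. By (a), some $z\notin A\cup B$ therefore separates $v$ from $h(v)$ for some $v\in A\cup B$.

By (c), $h(v)-v$ is not a multiple of $n/p$ in the orbit of $v$. This rules out $v\in B$, so $v\in A$. It also rules out $q=p$, for then $n/p$ generates $\Z_q$. Hence $q=4$, and $h(v)-v$ is odd. So $c$ is odd, and our choice of $f$ shows that $S$ is a pair of consecutive residues. By (c) again, the points of $A$ comparable with $z$ form exactly one parity class, $\{0,2\}$ or $\{1,3\}$. Odd powers of $g$ exchange these classes, so they do not fix $z$. Thus the orbit of $z$ has even length.

Now let $|B|=4$. Exchanging the roles of $A$ and $B$, we find an orbit of even length, other than $A$ and $B$, in which each point is comparable with exactly one parity class of $B$. Suppose that it is the orbit of $z$. Each point of $A$ is below two consecutive points of $B$, so $z$ is not below a point of $A$. Dually, $z$ is not above a point of $B$. Hence $x<z<y$ and $x+2<z$ for some $x\in A$ and $y\in B$. This is impossible, because the two points of $A$ below $y$ are consecutive.
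\end{proof}

\section{Weights and the lower bound}\label{weights}

For a prime $p$ and an integer $l\ge1$, define
\[
w_p(l)=\min\{l,\ 2l_p-2\}.
\]
Thus $w_p(l)=0$ if $p\nmid l$. If $p\mid l$, then $w_p(l)=l$ when $l$ is a power of $p$, and $w_p(l)=2l_p-2\ge l_p$ otherwise.

\begin{lemma}\label{share}
We have $\sum_p w_p(l)\le l$. The inequality is strict if $3\parallel l$ and $l>6$.
\end{lemma}

\begin{proof}
This is clear if $l$ is $1$ or a prime power. Otherwise choose any $q\parallel l$ and write $l=qm$, with $m\ge2$. Repeated use of $(s-1)+(t-1)\le st-1$, valid for $s,t\ge1$, gives $\sum_p(m_p-1)\le m-1$. Therefore
\[
\sum_p w_p(l)\le 2(q-1)+2(m-1)=l-(q-2)(m-2)\le l.
\]
For the second assertion choose $q=3$, so that $m>2$.
\end{proof}

Let $W_p=\sum_O w_p(|O|)$, where $O$ runs over the orbits of $P$. Lemma \ref{share} gives
\begin{equation}\label{total}
|P|\ge\sum_{p\mid n}W_p .
\end{equation}

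\begin{theorem}\label{lower}
Let $p\mid n$ and $q=n_p$. Then $W_p\ge b(q)q$, with one exception: if $q=3$ and there are exactly two full orbits, neither of length $3$, then $W_3=8=3b(3)-1$.
\end{theorem}

\begin{proof}
A full orbit contributes $q$ to $W_p$ if its length is $q$, and $2q-2\ge q$ otherwise. So we are done if there are at least $b(q)$ full orbits. By Lemma \ref{two}, the only other possibility is that $q\in\{3,4,5,7\}$ and there are exactly two.

If neither has length $q$, they contribute $4q-4$. This is at least $3q$ when $q\ge4$, and it gives the exception when $q=3$.

If one has length $q$, then $q=4$ by Lemma \ref{small}. Every orbit of even length contributes at least $2$ to $W_2$. So the same lemma gives $W_2\ge4+4+2+2=12$ if the other full orbit has length $4$, and $W_2\ge4+6+2=12$ if it does not.
\end{proof}

\begin{corollary}[\cite{BB,GHZ}]\label{formula}
For every $n\ge1$,
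\[
\beta(\Z_n)=
\begin{cases}
\sum_{q\parallel n}b(q)q-1&\text{if $3\parallel n$ and $4\parallel n$,}\\[3pt]
\sum_{q\parallel n}b(q)q&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
Theorem \ref{upper} is the upper bound. Conversely, \eqref{total} and Theorem \ref{lower} give $|P|\ge N(n)-1$ whenever $\Aut(P)\cong\Z_n$. It remains to show that equality forces $3\parallel n$ and $4\parallel n$.

If equality holds, then the exception in Theorem \ref{lower} occurs, so $3\parallel n$. Moreover $W_p=b(n_p)n_p$ for every other prime $p\mid n$, and Lemma \ref{share} is an equality for every orbit length. Hence the two orbits that are full for $3$ both have length $6$. So $n$ is even, and these two orbits contribute $4$ to $W_2$. Put $q=n_2$. If $q=2$, then $W_2\ge4>b(q)q$. If $q\ge8$, Lemma \ref{two} supplies two further orbits that are full for $2$, and $W_2\ge2q+4>b(q)q$. Therefore $q=4$.
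\end{proof}

\end{document}
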